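\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\hx}{\hat X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Universality of Approximate Message Passing,\\ One Matching at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Lam that Approximate Message Passing (AMP) with Lipschitz nonlinearities behaves in the same way for all subgaussian Wigner matrices, in the presence of a signal matrix. The entries of the noise are divided into $n$ matchings, and Lindeberg's replacement is applied to a whole matching at each step. Three derivatives in one real variable suffice, and these are bounded directly from the chain rule.
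\end{abstract}

\section{Introduction}

An Approximate Message Passing (AMP) algorithm alternates between multiplying a vector by a large random matrix and applying a nonlinear function to its coordinates. Iterations of this kind are used in compressed sensing \cite{DMM}, in low-rank matrix estimation \cite{MV}, and in the study of spin glasses \cite{Bol}. For Gaussian matrices, their empirical averages can be computed by conditioning on the past iterates \cite{BM,Bol}. This tool is lost for other distributions, and one would like to know that the answer nevertheless stays the same.

Bayati, Lelarge, and Montanari \cite{BLM} obtained such a result by expanding polynomial iterations over trees. Chen and Lam \cite{CL} proved it for arbitrary Lipschitz iterations driven by the sum of a subgaussian Wigner matrix and a signal. They interpolate to the Gaussian matrix, estimate all moments of the partial derivatives of all orders of the iterates, and count the paths arising in the derivative of the interpolation.

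Several other routes have been found since. Wang, Zhong, and Fan \cite{WZF} simplified the moment method, combining a combinatorial analysis of tensor networks with polynomial approximation and state evolution. Han \cite{Han} used the Lindeberg principle \cite{Cha}, together with a recursive leave-$k$-out analysis of the derivatives in the individual entries. Dandi, Gamarnik, Pernice, and Zdeborov\'a \cite{DGPZ} justified the dynamical cavity method through refined bounds on partial derivatives of all orders. For rectangular matrices, Dwivedi and Kim \cite{DK} combined a randomized Lindeberg replacement with an aggregate bound on third derivatives. These papers also reach conclusions that we do not pursue, such as state evolution, entrywise universality, and universality under heavier tails.

The purpose of this note is to prove the theorem of Chen and Lam in full with much less effort. We follow Lindeberg's method, so that \cite{Han,DK} are the closest earlier works, but we change the unit of replacement. A matrix supported on a matching has the same operator norm as its largest entry, and $n$ matchings cover all the entries. The replacement therefore takes $n$ steps instead of about $n^2/2$, and with so few steps crude $\ell_2$ bounds are enough. The same bounds give concentration. No combinatorial expansion, polynomial approximation, or state evolution is involved. The only results we quote are the Efron--Stein inequality and the standard bound on the norm of a subgaussian matrix.

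Replacement in blocks has been used for matrices with dependent entries, where the dependence dictates the blocks; see \cite{BMP} and, for AMP, the columnwise argument of \cite{NLS}, which also treats fluctuations by Efron--Stein. For spectral statistics, the universality of sums of independent matrices of small norm is the subject of \cite{BvH,CDBBT}. The partition into matchings is the classical round-robin schedule. Our contribution is its use for AMP, which we have not seen elsewhere, and the estimate of Section \ref{sec:der} that makes it work.

\section{Main results}

Let $M_n(\R)$ denote the real symmetric $n\times n$ matrices. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the usual vector norms, $\|\cdot\|$ for the $\ell_2$ operator norm, and $\av(w)=n^{-1}\sum_iw_i$, so that $|\av(w)|\le\|w\|_2/\sqrt n$. A function on $\R^d$ acts on $d$ vectors of $\R^n$ coordinate by coordinate. Given a signal $Z=(z_{ij})\in M_n(\R)$, put
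\[
\hx_n=\frac{X}{\sqrt n}+\frac Zn,\qquad X\in M_n(\R).
\]

\begin{definition}\label{def1}
Let $u^0\in\R^n$, and let $F_\ell:\R^{\ell+1}\to\R$, $\ell\ge0$, be Lipschitz. The generalized AMP orbit is given by $u^{[0]}(X)=u^0$ and
\[
u^{[\ell+1]}(X)=F_\ell\bigl(\hx_nu^{[\ell]}(X),u^{[\ell-1]}(X),\ldots,u^{[0]}(X)\bigr).
\]
For $\phi:\R^{k+1}\to\R$, set $\Phi_{k,n}(X)=\av\phi\bigl(u^{[k]}(X),\ldots,u^{[0]}(X)\bigr)$.
\end{definition}

Fix $\sigma>0$. The pair $(u^0,Z)$ may be random, with any joint law such that
\begin{equation}\label{data}
\sup_{n\ge1}\max_{i,j\le n}\bigl(\e e^{|u_i^0|/\sigma}+\e e^{|z_{ij}|/\sigma}\bigr)<\infty.
\end{equation}
A random variable $a$ is $\sigma$-subgaussian if $\e e^{\lambda a}\le e^{\lambda^2\sigma^2/2}$ for every real $\lambda$; such a variable is centered. Let $\mathcal G_n(\sigma)$ be the class of random symmetric matrices whose entries on and above the diagonal are independent and $\sigma$-subgaussian. Entries equal to zero are allowed. Throughout, $A\in\mathcal G_n(\sigma)$ has entries of variance one, which forces $\sigma\ge1$, and $G\in\mathcal G_n(\sigma)$ has standard normal entries. Each of $A$ and $G$ is independent of $(u^0,Z)$. The following is the main theorem of \cite{CL}.

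\begin{theorem}\label{thm1}
For every $k\ge0$ and every Lipschitz $\phi:\R^{k+1}\to\R$,
\[
\Phi_{k,n}(A)-\Phi_{k,n}(G)\to0\quad\text{in probability as }n\to\infty.
\]
\end{theorem}

\begin{remark}
Chen and Lam assume in addition that $\sup_n\e\exp(\|u^0\|_2^2/\sigma n)<\infty$. We do not need this.
\end{remark}

They derive from Theorem \ref{thm1} two statements about AMP with the Onsager correction. We include these for completeness.

\begin{definition}\label{def2}
Let $f_\ell\in C^1(\R^{\ell+1})$, $\ell\ge0$, be Lipschitz with Lipschitz partial derivatives, and let $\partial_jf_\ell$ be the derivative of $f_\ell(y_\ell,\ldots,y_0)$ in $y_j$. Given $v^{[0]}=v^{[0]}(X)$, put
\[
v^{[\ell+1]}=\hx_nf_\ell(v^{[\ell]},\ldots,v^{[0]})-\sum_{j=1}^\ell b_{\ell,j}\,f_{j-1}(v^{[j-1]},\ldots,v^{[0]}),
\]
where $b_{\ell,j}=\av\partial_jf_\ell(v^{[\ell]},\ldots,v^{[0]})$. Set $\phi_{k,n}(X)=\av\phi(v^{[k]},\ldots,v^{[0]})$.
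\end{definition}

\begin{theorem}\label{thm2}
If $v^{[0]}=u^0$, then $\phi_{k,n}(A)-\phi_{k,n}(G)\to0$ in probability for every $k\ge0$ and every Lipschitz $\phi$.
\end{theorem}

Let $\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of $\hx_n$. Let $\psi(X)$ be an eigenvector for $\lambda_1$ with $\|\psi(X)\|_2=\sqrt n$ and $\la\psi(X),u^0\ra\ge0$.

\begin{theorem}\label{thm3}
The conclusion of Theorem \ref{thm2} also holds for $v^{[0]}=\psi(X)$, provided that almost surely, both for $X=A$ and for $X=G$,
\begin{equation}\label{gap}
\liminf_{n\to\infty}\lambda_1>\max\Bigl(1,\limsup_{n\to\infty}\max_{j\ge2}|\lambda_j|\Bigr),\qquad
\liminf_{n\to\infty}\frac{\la\psi(X),u^0\ra}{n}>0.
\end{equation}
\end{theorem}

We explain the idea behind Theorem \ref{thm1}. The matrix $A/\sqrt n$ is a sum of $n$ independent matrices, each supported on a matching and of norm about $n^{-1/2}$. If $\Phi_{k,n}$ had three bounded derivatives with respect to the operator norm, exchanging one summand for its Gaussian counterpart would cost about $n^{-3/2}$, and the total cost would be about $n^{-1/2}$. The one obstacle is that the chain rule produces coordinatewise products of derivatives, for which $\ell_2$ bounds alone are too weak. Up to third order, however, every factor of such a product, except at most one, is a first derivative. At the unperturbed matrix, a first derivative is linear in the independent entries on the matching. All of its coordinates are therefore small, and this removes the obstacle.

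Section \ref{sec:lip} shows that the iterates have no large coordinates, and Section \ref{sec:smooth} reduces the problem to smooth functions. Section \ref{sec:der} contains the estimate just described, from which Theorem \ref{thm1} is deduced in Section \ref{sec:proof}. Theorems \ref{thm2} and \ref{thm3} are treated in Section \ref{sec:cor}.

\section{Lipschitz property and prior bounds}\label{sec:lip}

Until the last paragraph of Section \ref{sec:proof}, we fix $k\ge0$ and $L\ge1$, take $n\ge3$, and work under the assumption
\begin{equation}\label{H}
\begin{gathered}
\text{$u^0$ and $Z$ are deterministic, with entries in $[-L\log n,L\log n]$;}\\
\text{$F_0,\ldots,F_{k-1},\phi$ are $L$-Lipschitz, with values at the origin in $[-L,L]$.}
\end{gathered}
\end{equation}
The functions may depend on $n$. Constants $C$ depend only on $k,L,\sigma$ and on their subscripts. We use a moment version of the stochastic domination notation of random matrix theory: for a random variable $Y$ and a number $b_n>0$,
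\[
Y\prec b_n\quad\text{means}\quad(\e|Y|^p)^{1/p}\le C_{p,\delta}\,n^\delta b_n\quad\text{for all }p\ge1,\ \delta>0.
\]
Such bounds can be added and multiplied, by the Minkowski and H\"older inequalities. If $Y_i\prec b_n$ for $i\le n$, then $\max_i|Y_i|\prec b_n$, as one sees from $\e\max_i|Y_i|^q\le\sum_i\e|Y_i|^q$ with $q$ large. The aim of this section is the following bound.

\begin{proposition}\label{prop:sup}
If $X\in\mathcal G_n(\sigma)$, then $\|u^{[\ell]}(X)\|_\infty\prec1$ for $0\le\ell\le k$.
\end{proposition}

Two standard facts will be used. First, let the vector $\xi$ have independent $\sigma$-subgaussian coordinates, and let $v$ be independent of $\xi$. Given $v$, the variable $\la v,\xi\ra$ is $\sigma\|v\|_2$-subgaussian. Hence
\begin{equation}\label{lin}
\|v\|_2\prec b_n\quad\Longrightarrow\quad\la v,\xi\ra\prec b_n.
\end{equation}
Second, every $X\in\mathcal G_n(\sigma)$ satisfies $\p(\|X\|>C(\sqrt n+t))\le4e^{-t^2}$ for $t>0$, by \cite[Corollary 4.4.8]{Ver}. Thus $\|X\|\prec\sqrt n$ and, since $\|Z\|\le Ln\log n$,
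\begin{equation}\label{norm}
(\e\|\hx_n\|^p)^{1/p}\le C_p\log n;\qquad\text{in particular, }\|\hx_n\|\prec1.
\end{equation}

We also need to know that an approximate orbit stays close to the true one.

\begin{lemma}\label{lem:stab}
Let $X\in M_n(\R)$, $v^0=u^0$, and $v^1,\ldots,v^k\in\R^n$. Define the residuals $\Delta^\ell=v^{\ell+1}-F_\ell(\hx_nv^\ell,v^{\ell-1},\ldots,v^0)$. Then
\[
\sum_{\ell=0}^k\|u^{[\ell]}(X)-v^\ell\|_2\le\bigl(1+L+L\|\hx_n\|\bigr)^k\sum_{\ell=0}^{k-1}\|\Delta^\ell\|_2.
\]
\end{lemma}

\begin{proof}
Put $D_\ell=\sum_{j\le\ell}\|u^{[j]}(X)-v^j\|_2$. Then $D_0=0$, and since $F_\ell$ is $L$-Lipschitz,
$D_{\ell+1}\le D_\ell+L(1+\|\hx_n\|)D_\ell+\|\Delta^\ell\|_2$. Iterate this inequality.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:sup}]
We use the familiar leave-one-out argument; compare \cite{BHX,Han,DK}. Fix $i$, let $x$ be the $i$-th row of $X$, and let $Y\in\mathcal G_n(\sigma)$ be $X$ with its $i$-th row and column set to zero. The vectors $v^\ell=u^{[\ell]}(Y)$ are independent of $x$.

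From $|F_\ell(y)|\le L(1+\|y\|_2)$ and \eqref{norm}, induction on $\ell$ gives $\|v^\ell\|_2\prec\sqrt n$. Since the $i$-th row of $Y$ vanishes,
\[
|(\hat Y_nv^\ell)_i|=\frac{|(Zv^\ell)_i|}{n}\le\frac{L\log n}{\sqrt n}\|v^\ell\|_2\prec1,
\]
and a second induction gives $v_i^\ell\prec1$. The vector $(X-Y)v^\ell$ has $i$-th coordinate $\la x,v^\ell\ra$ and $j$-th coordinate $x_jv_i^\ell$ for $j\ne i$. By \eqref{lin},
\[
\|(X-Y)v^\ell\|_2\le|\la x,v^\ell\ra|+\|X\|\,|v_i^\ell|\prec\sqrt n.
\]
So the residuals in Lemma \ref{lem:stab} satisfy $\|\Delta^\ell\|_2\le Ln^{-1/2}\|(X-Y)v^\ell\|_2\prec1$, and
\[
|u_i^{[\ell]}(X)|\le|v_i^\ell|+\|u^{[\ell]}(X)-v^\ell\|_2\prec1.
\]
The constants do not depend on $i$, so we may take the maximum over $i$.
\end{proof}

\section{Smooth approximation}\label{sec:smooth}

As in \cite[Section 4]{CL}, mollification lets us pass to functions for which
\begin{equation}\label{S}
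\begin{gathered}
\text{$F_0,\ldots,F_{k-1},\phi$ are $C^3$, and their partial derivatives}\\
\text{of orders $1,2,3$ are bounded by $L(\log n)^{2k+2}$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:smooth}
Assume \eqref{H}. There are functions $\bar F_0,\ldots,\bar F_{k-1},\bar\phi$ satisfying \eqref{H} and \eqref{S}, with $L$ replaced by a constant $C$, whose average $\bar\Phi_{k,n}$ obeys
\[
\e|\Phi_{k,n}(X)-\bar\Phi_{k,n}(X)|\le\frac{C}{\log n},\qquad X\in\mathcal G_n(\sigma).
\]
\end{proposition}

\begin{proof}
Convolve each function with a standard mollifier at scale $\varepsilon=(\log n)^{-k-1}$. The result is $L$-Lipschitz, differs from the original by at most $L\varepsilon$, and has partial derivatives of order $m\in\{1,2,3\}$ bounded by $C\varepsilon^{1-m}$. Take the new orbit as $(v^\ell)$ in Lemma \ref{lem:stab}. Then $\|\Delta^\ell\|_2\le L\varepsilon\sqrt n$, so
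\[
|\Phi_{k,n}(X)-\bar\Phi_{k,n}(X)|\le L\varepsilon+kL^2\varepsilon\bigl(1+L+L\|\hx_n\|\bigr)^k.
\]
Now take expectations and use \eqref{norm}.
\end{proof}

\section{Bounding the derivatives along a matching}\label{sec:der}

A \emph{matching} is a set $\pi$ of pairs $(i,j)$, $1\le i\le j\le n$, no two of which have an index in common. For $\xi\in\R^\pi$, let $H(\xi)\in M_n(\R)$ have the entry $\xi_{ij}$ at positions $(i,j)$ and $(j,i)$ for $(i,j)\in\pi$, and zeros elsewhere. Each row and each column of $H(\xi)$ has at most one nonzero entry. Therefore
\begin{equation}\label{match}
\|H(\xi)v\|_2\le\|\xi\|_\infty\|v\|_2\qquad\text{and}\qquad\|H(\xi)v\|_2\le\sqrt2\,\|\xi\|_2\|v\|_\infty.
\end{equation}

\begin{proposition}\label{prop:der}
Assume \eqref{H} and \eqref{S}. Let $X\in\mathcal G_n(\sigma)$, let $\pi$ be a matching, and let $\xi\in\R^\pi$ be independent of $X$, with independent $\sigma$-subgaussian coordinates. Then $h(t)=\Phi_{k,n}(X+tH(\xi))$ satisfies
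\[
h(0)\prec1,\qquad h'(0)\prec n^{-1},\qquad\sup_t|h''(t)|\prec n^{-1},\qquad\sup_t|h'''(t)|\prec n^{-3/2}.
\]
\end{proposition}

Here and below, suprema are over $t\in[0,1]$. For a $C^3$ map $w:M_n(\R)\to\R^n$, abbreviate $w(X+tH(\xi))$ to $w(t)$. By the chain rule, $w'(0)=J_w\xi$, where the linear map $J_w:\R^\pi\to\R^n$ is a function of $X$ alone. Call $w$ \emph{regular} if
\begin{equation}\label{reg}
\|J_w\|\prec n^{-1/2}\qquad\text{and}\qquad\sup_t\|w^{(m)}(t)\|_2\prec n^{(1-m)/2}\quad\text{for }m=0,1,2,3.
\end{equation}
We check that the two operations in an AMP step preserve regularity.

\begin{lemma}\label{lem:mult}
If $w$ is regular and $\|w(X)\|_\infty\prec1$, then the map $y(X)=\hx_nw(X)$ is regular.
\end{lemma}

\begin{proof}
We have $y(t)=(\hx_n+tn^{-1/2}H(\xi))w(t)$, and so
\[
y^{(m)}(t)=\Bigl(\hx_n+\frac{tH(\xi)}{\sqrt n}\Bigr)w^{(m)}(t)+\frac{m}{\sqrt n}H(\xi)w^{(m-1)}(t),
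\]
the last term being absent for $m=0$. Since $\|\hx_n\|\prec1$ and $\|H(\xi)\|\le\|\xi\|_\infty\prec1$, this gives $\sup_t\|y^{(m)}(t)\|_2\prec n^{(1-m)/2}$. For $m=1$ and $t=0$, the identity reads $J_y\xi=\hx_nJ_w\xi+n^{-1/2}H(\xi)w(X)$, and it holds for every $\xi\in\R^\pi$. By the second inequality in \eqref{match},
\[
\|J_y\|\le\|\hx_n\|\,\|J_w\|+\sqrt{2/n}\,\|w(X)\|_\infty\prec n^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:comp}
Let $F:\R^d\to\R$ be one of $F_0,\ldots,F_{k-1},\phi$. If $w_1,\ldots,w_d$ are regular, then so is $y=F(w_1,\ldots,w_d)$.
\end{lemma}

\begin{proof}
Let $w$ be regular. Each row of $J_w$ is independent of $\xi$ and has length at most $\|J_w\|$. Hence \eqref{lin} gives $\|w'(0)\|_\infty\prec n^{-1/2}$. The $\ell_2$ bound on the second derivative extends this to all $t$:
\begin{equation}\label{key}
\sup_t\|w'(t)\|_\infty\le\|w'(0)\|_\infty+\sup_t\|w''(t)\|_2\prec n^{-1/2}.
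\end{equation}
With products taken coordinatewise and the derivatives of $F$ evaluated at $(w_1(t),\ldots,w_d(t))$,
\begin{align*}
y'&=\sum_a(\partial_aF)\,w_a',\\
y''&=\sum_a(\partial_aF)\,w_a''+\sum_{a,b}(\partial_{ab}F)\,w_a'w_b',\\
y'''&=\sum_a(\partial_aF)\,w_a'''+3\sum_{a,b}(\partial_{ab}F)\,w_a''w_b'+\sum_{a,b,c}(\partial_{abc}F)\,w_a'w_b'w_c'.
\end{align*}
In each term, bound the derivative of $F$ by \eqref{S}, the derivative of $w_a$ in $\ell_2$ by \eqref{reg}, and the factors $w_b',w_c'$ in $\ell_\infty$ by \eqref{key}. The three lines then have $\ell_2$ norms $\prec1$, $\prec n^{-1/2}$, and $\prec n^{-1}$, also after taking the supremum over $t$. For $m=0$, use $\|y\|_2\le L(\sqrt n+\sum_a\|w_a\|_2)$. Finally, the first line at $t=0$ shows that $J_y=\sum_a\operatorname{diag}(\partial_aF)J_{w_a}$, so $\|J_y\|\prec n^{-1/2}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:der}]
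The constant map $u^{[0]}$ is regular. Suppose that $u^{[0]},\ldots,u^{[\ell]}$ are regular, with $\ell<k$. Then $\hx_nu^{[\ell]}$ is regular by Proposition \ref{prop:sup} and Lemma \ref{lem:mult}, and $u^{[\ell+1]}$ is regular by Lemma \ref{lem:comp}. One more application of Lemma \ref{lem:comp} shows that $w=\phi(u^{[k]},\ldots,u^{[0]})$ is regular.

As $h=\av(w)$, \eqref{reg} gives $\sup_t|h^{(m)}(t)|\prec n^{-m/2}$ for $m\le3$. To improve this for $h'(0)$, write $h'(0)=\la n^{-1}J_w^{\mathsf T}\mathbf 1,\xi\ra$, where $\mathbf 1=(1,\ldots,1)$. The vector $n^{-1}J_w^{\mathsf T}\mathbf 1$ is independent of $\xi$ and has length at most $n^{-1/2}\|J_w\|\prec n^{-1}$, so \eqref{lin} applies.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof}

The theorem will follow by conditioning from a bound that is uniform in the data.

\begin{proposition}\label{prop:main}
Under \eqref{H}, we have $\e|\Phi_{k,n}(A)-\e\Phi_{k,n}(G)|\le C/\log n$.
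\end{proposition}

\begin{proof}
Write $\Phi=\Phi_{k,n}$. By Proposition \ref{prop:smooth}, it is enough to assume \eqref{S} and prove that
\begin{equation}\label{goal}
\e\Phi(A)-\e\Phi(G)\prec n^{-1/2}\qquad\text{and}\qquad\Var\Phi(A)\prec n^{-1}.
\end{equation}
Only the laws of $A$ and $G$ matter here, so we take them independent. The sets
\[
\pi_r=\{(i,j):1\le i\le j\le n,\ i+j\equiv r\ (\mathrm{mod}\ n)\},\qquad1\le r\le n,
\]
partition the positions on and above the diagonal. Each is a matching, since an index determines its partner. Let $a^r,g^r\in\R^{\pi_r}$ list the entries of $A$ and $G$ on $\pi_r$, so that $A=\sum_rH(a^r)$ and $G=\sum_rH(g^r)$.

\emph{The mean.} The matrix $X^r=\sum_{s<r}H(a^s)+\sum_{s>r}H(g^s)$ belongs to $\mathcal G_n(\sigma)$ and is independent of $(a^r,g^r)$. By telescoping,
\[
\e\Phi(A)-\e\Phi(G)=\sum_{r=1}^n\Bigl(\e\Phi\bigl(X^r+H(a^r)\bigr)-\e\Phi\bigl(X^r+H(g^r)\bigr)\Bigr).
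\]
Let $Q_r$ be the second-order Taylor polynomial at zero of $\xi\mapsto\Phi(X^r+H(\xi))$. Its coefficients depend only on $X^r$. For $\xi=a^r$ and for $\xi=g^r$, Proposition \ref{prop:der} shows that $Q_r(\xi)=h(0)+h'(0)+h''(0)/2$ is integrable and that
\[
\Phi(X^r+H(\xi))-Q_r(\xi)\prec n^{-3/2}.
\]
The vectors $a^r$ and $g^r$ have the same mean and covariance, so conditioning on $X^r$ gives $\e Q_r(a^r)=\e Q_r(g^r)$. Each of the $n$ summands is thus $\prec n^{-3/2}$, which proves the first half of \eqref{goal}.

\emph{The variance.} The Efron--Stein inequality \cite[Theorem 3.1]{BoLM} says that if $Y,Y_1,\ldots,Y_n$ are square-integrable functions of $n$ independent random vectors, and $Y_r$ does not depend on the $r$-th vector, then $\Var Y\le\sum_r\e(Y-Y_r)^2$. Apply it to $a^1,\ldots,a^n$, with $Y=\Phi(A)$ and $Y_r=\Phi(A-H(a^r))$. Proposition \ref{prop:der}, with $X=A-H(a^r)$ and $\xi=a^r$, gives
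\[
|Y-Y_r|\le|h'(0)|+\sup_t|h''(t)|\prec n^{-1}.
\]
Hence $\Var\Phi(A)\prec n\cdot n^{-2}$.
\end{proof}

Now let $(u^0,Z)$ be random and satisfy \eqref{data}. Choose $L\ge3\sigma$ so large that $F_0,\ldots,F_{k-1},\phi$ satisfy the second line of \eqref{H}. By Markov's inequality and a union bound, with probability $1-O(1/n)$ all entries of $u^0$ and $Z$ lie in $[-L\log n,L\log n]$. Condition on such a value of $(u^0,Z)$; this does not change the laws of $A$ and $G$. Proposition \ref{prop:main}, applied once to $A$ and once with $G$ in the role of $A$, yields
\[
\e\bigl[\,|\Phi_{k,n}(A)-\Phi_{k,n}(G)|\ \big|\ u^0,Z\bigr]\le\frac{2C}{\log n}.
\]
Theorem \ref{thm1} follows.\qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec:cor}

The two reductions below, freezing the Onsager coefficients and running the power method, are those of \cite[Sections 7 and 8]{CL}. We arrange them around one closure lemma. In this section, vectors and scalars are sequences, indexed by $n$, of measurable functions of $(X,u^0,Z)$, and every probabilistic statement is meant for both $X=A$ and $X=G$. Write $|w|_n=\|w\|_2/\sqrt n$ and $T_R(x)=\max(-R,\min(x,R))$. By \eqref{data}, $|u^0|_n$ is tight. So is $\|\hx_n\|$, since $\|Z\|^2\le\sum_{i,j}z_{ij}^2$.

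Call a vector \emph{elementary} if it is built from $u^0$ by a fixed finite list of operations, each of which either multiplies an earlier vector by $\hx_n$ or applies a function coordinatewise to earlier vectors. The functions may depend on $(n,u^0,Z)$, but their Lipschitz constants and their values at the origin must be uniformly bounded. An elementary vector is a term of an orbit as in Definition \ref{def1}. Indeed, after an idle step with $F_\ell=0$, any function of the earlier vectors can be formed. In particular, any of them can be copied, and then multiplied by $\hx_n$ at the next step.

Call a vector $w$ \emph{approximable} if for every $\varepsilon>0$ there is an elementary $\bar w$ with
\[
\limsup_{n\to\infty}\p(|w-\bar w|_n>\varepsilon)\le\varepsilon.
\]
Call a scalar $b$ \emph{universal} if it is tight and $b-\beta_n\to0$ in probability for some $\beta_n=\beta_n(u^0,Z)$, the same for $A$ and $G$. Universality is preserved under approximation. To see this, suppose that for every $\varepsilon>0$ there is a universal $\bar b$ with $\limsup_n\p(|b-\bar b|>\varepsilon)\le\varepsilon$. Then $b$ is tight, and
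\[
\inf_{\beta=\beta(u^0,Z)}\bigl(\e\min(1,|b(A)-\beta|)+\e\min(1,|b(G)-\beta|)\bigr)
\]
has upper limit at most $4\varepsilon$ for every $\varepsilon$. It therefore tends to zero, and $b$ is universal.

\begin{lemma}\label{lem:clos}
Let $w,w_1,\ldots,w_d$ be approximable, $F$ Lipschitz, and $b$ universal. Then $\av(w)$ is universal, and $\hx_nw$, $F(w_1,\ldots,w_d)$, and $bw$ are approximable.
\end{lemma}

\begin{proof}
The norm $|w|_n$ is tight for elementary $w$, hence for approximable $w$. If $w$ is elementary, Proposition \ref{prop:main}, applied conditionally as above, shows that $\av(w)$ is universal with $\beta_n=\e[\av w(G)\mid u^0,Z]$. The general case follows by approximation. The claims on $\hx_nw$ and $F(w_1,\ldots,w_d)$ follow from the tightness of $\|\hx_n\|$ and the Lipschitz property. Lastly, the sequence $\beta_n$ associated with $b$ is tight. If $\bar w$ is elementary, so is $T_R(\beta_n)\bar w$, and
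\[
|bw-T_R(\beta_n)\bar w|_n\le|b-T_R(\beta_n)|\,|w|_n+R\,|w-\bar w|_n.
\]
Choose first $R$ large, and then $\bar w$ close to $w$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
We use only that $v^{[0]}$ is approximable. If $v^{[0]},\ldots,v^{[\ell]}$ are approximable, Lemma \ref{lem:clos} shows that each $b_{\ell,j}$ is universal, and then that $v^{[\ell+1]}$ is approximable. By induction and the same lemma, $\phi_{k,n}$ is universal, which gives the assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
By the preceding proof, it suffices to show that $\psi$ is approximable. The vectors $p_d=\hx_n^du^0$ are elementary, and $|p_d|_n^2=n^{-1}\la u^0,p_{2d}\ra$. From $|x-T_R(x)|\le x^2/R$ we get
\[
\Bigl||p_d|_n^2-\av\bigl(T_R(u^0)\,T_{R^2}(p_{2d})\bigr)\Bigr|\le|u^0-T_R(u^0)|_n\,|p_{2d}|_n+\frac{|p_{2d}|_n^2}{R}
\]
and $\e|u^0-T_R(u^0)|_n^2\le R^{-2}\max_i\e|u_i^0|^4$. Since $T_R(x)T_{R^2}(y)$ is Lipschitz, the average in the display is universal. Letting $R\to\infty$ shows that $|p_d|_n^2$ is universal.

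Put $c=\la\psi,u^0\ra/n$ and $\rho=\max_{j\ge2}|\lambda_j|/\lambda_1$. By \eqref{gap}, almost surely $\liminf_nc>0$, $\liminf_n\lambda_1>1$, and $\limsup_n\rho<1$. As $|p_d|_n\ge c\lambda_1^d$ and $x\mapsto x^{-1/2}$ is uniformly continuous away from zero, $1/|p_d|_n$ is universal (set it to zero if $p_d=0$). Thus $p_d/|p_d|_n$ is approximable. Expanding $u^0$ in eigenvectors gives $|p_d/(c\lambda_1^d)-\psi|_n\le\rho^d|u^0|_n/c$ for large $n$. Since $|\psi|_n=1$, normalizing at most doubles this error:
\[
\Bigl|\frac{p_d}{|p_d|_n}-\psi\Bigr|_n\le\frac{2\rho^d|u^0|_n}{c}.
\]
The right-hand side tends to zero in probability when $n\to\infty$ and then $d\to\infty$. Hence $\psi$ is approximable.
\end{proof}

\end{document}
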